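\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1.5in, bottom=1.5in, left=1in, right=1in]{geometry}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\frakh}{\mathfrak{h}}
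\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\fraku}{\mathfrak{u}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\Par}{\mathrm{par}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\adj}{\mathrm{adj}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\wt}{wt}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{On $p$-adic adjoint $L$-functions for Bianchi cuspforms:\\ a short proof of the theorems of Lee and Wu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\footnotesize
\paragraph{Abstract.} We give a short proof of the results of Lee and Wu on the adjoint pairing for $p$-adic families of Bianchi cuspforms. Perfectness of the pairing, \'etaleness of the weight map and non-vanishing of the $p$-adic adjoint $L$-function are deduced from Poincar\'e duality and one exact sequence over a discrete valuation ring, for finite-slope and ordinary families at once. The link with adjoint $L$-values follows in a few lines from the self-adjointness of the Hecke operators at $p$. This second argument removes a hypothesis on the Hecke eigenvalues and corrects the explicit factor in the formula of Lee and Wu.
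\par}

\tableofcontents

\section{Introduction}

\subsection{Background}

H. Hida discovered that congruences between a cuspform and its neighbours are detected by an adjoint $L$-value (\cite{Hida81}). On the eigencurve of Coleman--Mazur (\cite{CM}), the counterpart of a congruence is a ramification point of the weight map. W. Kim (\cite{Kim}) and J. Bella\"iche (\cite{Eigen}) connected the two pictures through a pairing on overconvergent modular symbols. The pairing produces a function on the eigencurve, the $p$-adic adjoint $L$-function, whose values involve adjoint $L$-values and whose zeros are related to ramification. Their method has been extended to Hilbert modular forms by Balasubramanyam--Bergdall--Longo (\cite{BBL}) and to Siegel modular forms by Wu (\cite{Wu}).

P.-H. Lee and J.-F. Wu (\cite{LW}) treated Bianchi cuspforms, for which the pairing is between two different degrees of cohomology. They have two main theorems, with the following proofs.
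\begin{enumerate}
\item[(i)] For the geometric theorem, freeness of $H^1$ is imported from Barrera Salazar--Williams (\cite[Theorem 4.5]{BW}). It is transferred to parabolic cohomology by a study of the boundary in families, and a further argument handles $H^2$. Non-vanishing comes from Bella\"iche's ramification criterion. Ordinary families require another control theorem and a comparison with finite-slope families.
\item[(ii)] For the $L$-value formula, the Hecke and Atkin--Lehner operators are written as $4\times4$ matrices on a space of oldforms, and fifteen inner products are evaluated.
\end{enumerate}
The present paper replaces each of these by a direct argument.

\subsection{Main results}

Let $K$ be an imaginary quadratic field in which the odd prime $p$ splits, and let $\frakn\subset\calO_K$ be an ideal prime to $p$. Write $Y$ for the Bianchi threefold of level $\Gamma_0(\frakn)$ and $Y_{\Iw}$ for its cover of Iwahori level at $p$. A curve $\calU$ in the weight space, with ring of functions $R$ and universal character $\kappa$, gives a module of distributions $D_\kappa$, a cuspidal eigencurve $\wt:\calE_{\calU}\to\calU$ and a pairing
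\[
[\cdot,\cdot]_\kappa: H^1_{\Par}(Y_{\Iw},D_\kappa)\times H^2_{\Par}(Y_{\Iw},D_\kappa)\to R .
\]
The first result is \cite[Theorem 1.2.1]{LW}.

\begin{Theorem}[Proposition \ref{prop:perfect} and Corollary \ref{cor:main}]\label{thm:A}
Let $f$ be a non-critical regular $p$-stabilised cuspidal newform of parallel weight $k$ on $Y_{\Iw}$, with Hecke maximal ideal $\frakm_f$. Let $\calU$ be a sufficiently small affinoid neighbourhood of $k$ in a curve of weights that is smooth at $k$, such as the curve of parallel weights. Let $h$ be at least the slope of $f$, with $(\calU,h)$ slope-adapted. Suppose that $f$ varies over $\calU$.
\begin{enumerate}
\item[(i)] The modules $H^i_{\Par}(Y_{\Iw},D_\kappa)^{\le h}_{\frakm_f}$, $i=1,2$, are free of rank one over $R_{\frakm_k}$, and $[\cdot,\cdot]_\kappa$ is a perfect pairing between them.
\item[(ii)] The weight map is \'etale at the point $x_f\in\calE_{\calU}$ attached to $f$.
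\item[(iii)] On a neighbourhood $\calX$ of $x_f$, the pairing defines a $p$-adic adjoint $L$-function $L^{\adj}$, and $\wt$ is \'etale at $y\in\calX$ if and only if $L^{\adj}(y)\ne0$.
\item[(iv)] We have $L^{\adj}(x_f)\neq0$.
\item[(v)] If $f$ is ordinary, the same holds for the ordinary part of the cohomology over a small weight $\calU$.
\end{enumerate}
\end{Theorem}

For the second result, let $f$ be a cuspidal eigenform of level $1$ and weight $k$. As in \cite{LW}, its Hecke polynomials are taken to be $X^2-\lambda_{\frakq}X+\Nm(\frakq)^{k+1}$; that is, its central character is trivial. For each $v\mid p$, choose a root $\alpha_v$ of the Hecke polynomial at $v$ and call the other root $\beta_v$. Let $\mu_{f,1},\mu_{f,2}$ be the Eichler--Shimura--Harder classes of $f$ in degrees $1$ and $2$. A superscript $\alpha$ denotes the $p$-stabilisation with $U_v$-eigenvalues $\alpha_v$. Put
\begin{equation}\label{eq:theta}
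\Theta(f,\alpha):=\prod_{v\mid p}\frac{\alpha_v}{p+1}\left(1-\frac{\beta_v}{\alpha_v}\right)\left(1-\frac{\beta_v}{p\alpha_v}\right).
\end{equation}
The following is \cite[Theorem 1.2.2]{LW}, with the factor $\Theta$ corrected.

\begin{Theorem}[Corollaries \ref{cor:formula} and \ref{cor:interpolation}]\label{thm:B}
Let $f$ and $\alpha$ be as above.
\begin{enumerate}
\item[(i)] With $D_\infty(k+1,\Phi_\infty)$ the archimedean constant of \cite{Urban},
\[
[\mu_{f,1}^\alpha,\mu_{f,2}^\alpha]_k=\frac{(p+1)^2\,\Theta(f,\alpha)\,D_\infty(k+1,\Phi_\infty)\disc(K)}{16\pi}\,L(\ad^0f,1).
\]
\item[(ii)] If $f^\alpha$ is regular, that is, $\alpha_v\neq\beta_v$ for both $v$, then $\Theta(f,\alpha)\neq0$.
\item[(iii)] If $f^\alpha$ satisfies the hypotheses of Theorem \ref{thm:A}, then $L^{\adj}(x_{f^\alpha})$ is the nonzero quantity in (i) divided by a product of two nonzero periods.
\item[(iv)] The formula in (iii) holds at every point of $\calX$ attached to a regular $p$-stabilisation of an eigenform $g$ of level $1$ and trivial central character.
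\end{enumerate}
\end{Theorem}

\begin{Remark}
These statements differ from the printed ones in three respects.
\begin{enumerate}
\item[(i)] In \cite[Theorem 1.2.1]{LW}, the hypothesis that $f$ varies over $\calU$ is displayed only from part (ii) onwards. It is imposed in their proof of part (i), and that part is false without it (Remark \ref{rem:vary}).
\item[(ii)] The expression for $\Theta$ in \cite[\S5.1]{LW} is not \eqref{eq:theta}, and we do not prove the formula with that expression. Remark \ref{rem:slips} locates the discrepancy.
\item[(iii)] Lee and Wu assume that the $\lambda_v$ are real and nonzero and that the $\alpha_v$ are not real. We need none of this. We also do not need non-criticality in Theorem \ref{thm:B}(ii), or of $g$ in Theorem \ref{thm:B}(iv).
\end{enumerate}
\end{Remark}

\begin{Remark}
Let us separate what is borrowed from what is changed.
\begin{enumerate}
\item[(i)] The pairing on distributions is the one of \cite{LW}, which goes back to \cite{Kim,Eigen,Wu}. Applying Nakayama's lemma to the specialisation sequence is a standard device; see \cite{Bel12}, and \cite[\S4]{BW} and \cite[Proposition II.13]{BW2} for the bottom degree in our setting. Lee and Wu use it in degree $2$, and they observe that lifted generators pair to a unit. The picture of a two-term complex behind Proposition \ref{prop:dichotomy} is familiar from \cite{Hida94b,HansenThorne}.

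The saving comes from staying with compact supports and reading the whole sequence at once. This gives freeness in both degrees without \cite[Theorem 4.5]{BW}. The unit value of the pairing then \emph{implies} that the modules are parabolic, so no boundary cohomology in families is needed. Nothing in the argument distinguishes ordinary from finite-slope families.
\item[(ii)] Factors of the shape \eqref{eq:theta} are well known for elliptic modular forms from Hida's work (see \cite[Proposition 2.2.2]{HarrisTilouine}), and a Hilbert analogue is computed in \cite{BBL}. Here self-adjointness removes the $p$-stabilisation from one variable, and an average over $\GL_2(\calO_K\otimes\Z_p)$ removes it from the other.
\end{enumerate}
\end{Remark}

\subsection{Leitfaden of the paper}

In \S\ref{sec:prelim} we fix conventions and recall the classical multiplicity-one theorem. In \S\ref{sec:eigen} we recall overconvergent cohomology and determine its stalks at $x_f$. The pairing is constructed in \S\ref{sec:pairing}, where Theorem \ref{thm:A} is proved. Theorem \ref{thm:B} is proved in \S\ref{sec:Lvalues}.

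Besides Poincar\'e duality, the proofs quote three things: the classical Theorem \ref{thm:classical}, the basic finiteness properties of overconvergent cohomology in \S\ref{subsec:oc}, and Urban's formula \eqref{eq:urban}. All three are also used in \cite{LW}. No result proved in \cite{LW} is used.

We understand `non-critical' in the sense of \cite{BW}. The definition in \cite{LW} is worded with parabolic cohomology instead. Appendix \ref{app} shows that the two are equivalent and plays no other role.

\subsection*{Notation and conventions}
\begin{itemize}
\item We write $p\calO_K=\frakp\overline{\frakp}$, $\calO_p=\calO_K\otimes\Z_p=\Z_p^2$ and $K_p=\calO_p[1/p]$. The letter $v$ runs over $\{\frakp,\overline{\frakp}\}$, and $\Nm$ denotes the norm.
\item An integer $k>0$ is identified with the parallel weight $z\mapsto\Nm(z)^k$ on $\calO_p^\times$.
\item We fix an isomorphism $\CC_p\simeq\CC$. Coefficients and rigid spaces are taken over a finite extension $F$ of $\Q_p$ containing the Hecke eigenvalues of the $p$-stabilised form under study. Perfectness and \'etaleness can be tested after such an extension.
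\end{itemize}

\section{Preliminaries on Bianchi cuspforms}\label{sec:prelim}

This section contains only notation and classical facts. We pass to the limit over all levels, where single group elements act and Hecke operators are plain sums.

\subsection{Cohomology groups and Hecke operators}

Let $\frakh$ be hyperbolic $3$-space and $G_{\fin}=\GL_2(\A_{K,\fin})$. For a compact open subgroup $\Gamma'\subset G_{\fin}$, put $Y_{\Gamma'}=\GL_2(K)\backslash(\frakh\times G_{\fin}/\Gamma')$. Let
\[
\Xi=\left\{\sm abcd\in M_2(\calO_p)\cap\GL_2(K_p): a\in\calO_p^\times,\ b\in p\calO_p\right\},\qquad \Iw=\Xi\cap\GL_2(\calO_p),
\]
and $\Gamma=\{u\in\Gamma_0(\frakn):u_p\in\Iw\}$.\footnote{These are the monoid and the Iwahori subgroup of \cite{LW}, conjugated by $\sm100p$. The conjugation amounts to using their coordinate $X=c/p$, in which their Remark 4.1.1 and \S5.1 are written.} Then $Y=Y_{\Gamma_0(\frakn)}$ and $Y_{\Iw}=Y_\Gamma$, and the map $Y_{\Iw}\to Y$ has degree $(p+1)^2$.

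An $F$-vector space $M$ with a left $\Xi$-action defines a sheaf on $Y_{\Gamma'}$ for every $\Gamma'\subset\Gamma$. Its local sections are the locally constant, left $\GL_2(K)$-invariant, $M$-valued functions with $\phi(gu)=u_p^{-1}\phi(g)$ for $u\in\Gamma'$; the variable in $\frakh$ is omitted from the notation. For $?\in\{\emptyset,c\}$, put
\[
\bfH^i_?(M)=\varinjlim_{\Gamma'}H^i_?(Y_{\Gamma'},M).
\]
Every $\delta\in G_{\fin}$ with $\delta_p\in\Xi$ acts on this space by $(\delta\phi)(g)=\delta_p\phi(g\delta)$. If $M$ is a representation of $\GL_2(K_p)$, the whole of $G_{\fin}$ acts. Since the characteristic is zero,
\[
H^i_?(M):=H^i_?(Y_{\Iw},M)=\bfH^i_?(M)^\Gamma .
\]
The image of $H^i_c(M)$ in $H^i(M)$ is denoted by $H^i_{\Par}(M)$.

If $\Gamma\delta\Gamma=\bigsqcup_j\delta_j\Gamma$, the Hecke operator $T_\delta$ on $H^i_?(M)$ is $\sum_j\delta_j$. Fix a finite set $\Sigma$ of primes of $K$ containing the divisors of $\frakn p$. For $\frakq\notin\Sigma$, with uniformiser $\varpi_{\frakq}$, the matrix $\sm100{\varpi_{\frakq}}$ and the scalar $\varpi_{\frakq}$ define operators $T_{\frakq}$ and $S_{\frakq}$. The matrix $\sm100p$ at $v$ defines $U_v$. Let $\bbT$ be the commutative $F$-algebra generated by all of these, and let $U_p=U_{\frakp}U_{\overline{\frakp}}$.

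\subsection{Bianchi cuspforms}

Let $V_k$ be the space of $F$-valued polynomials in a column vector $x=(x_{\frakp},x_{\overline{\frakp}})\in K_p^2$ that are homogeneous of degree $k$ in each $x_v$. The group $\GL_2(K_p)$ acts on the dual $V_k^\vee$ by
\begin{equation}\label{eq:action}
(\delta\mu)(\varphi)=\mu\big(x\mapsto\varphi(\delta x)\big).
\end{equation}

A cuspidal eigenform $f$ of level $\Gamma$ is a \emph{regular $p$-stabilised newform} if it is obtained from a newform of tame level $\frakn$ by stabilising at those $v$ that do not divide its level, and the Hecke polynomial at each such $v$ has distinct roots (\cite[Conditions 2.2]{BW}). Its $U_p$-eigenvalue is nonzero, and the valuation of this eigenvalue is the \emph{slope} of $f$. For a finite-dimensional $\bbT$-module $H$, let $H_f$ be the generalised eigenspace of $f$.

The Eichler--Shimura--Harder isomorphism, combined with newform theory and strong multiplicity one, gives the following.

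\begin{Theorem}[{\cite{Harder}, \cite[Proposition 3.1]{Hida94a}; see also \cite[Theorem 2.5]{BW}}]\label{thm:classical}
Let $f$ be a regular $p$-stabilised newform of weight $k$. The map $H^i_c(V_k^\vee)_f\to H^i(V_k^\vee)_f$ is bijective for all $i$. These spaces vanish for $i\neq1,2$. For $i=1,2$ they are lines, spanned over $\CC$ by the class of $f$.
\end{Theorem}

\section{Bianchi eigenvarieties}\label{sec:eigen}

In \S\ref{subsec:oc} we recall overconvergent cohomology, with one notation for finite-slope and ordinary families. In \S\ref{subsec:stalks} we compute its stalks at a non-critical point.

\subsection{Overconvergent cohomology groups}\label{subsec:oc}

Let $\calW$ be the rigid space of continuous characters of $\calO_p^\times$. A \emph{weight} is a subspace $\calU\subset\calW$ with ring $R=R^\circ[1/p]$ and universal character $\kappa:\calO_p^\times\to R^\times$, of one of two types. For an \emph{affinoid weight}, $R$ is a reduced affinoid algebra and $R^\circ$ is its ring of power-bounded elements. For a \emph{small weight}, $R^\circ$ is reduced, $p$-torsion free and finite over some $\Z_p[\![T_1,\dots,T_d]\!]$, and $\calU$ is its generic fibre. In both cases $R^\circ$ is noetherian. We require $X\mapsto\kappa(1+pX)$ to be $r$-analytic on $\calO_p$, that is, analytic on balls of radius $p^{-r}$, and we fix such an $r$.

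Consider the functions $\varphi:\calO_p^\times\times\calO_p\to R$ such that $\varphi(zx)=\kappa(z)\varphi(x)$ for $z\in\calO_p^\times$ and $\varphi(1,\cdot)$ is $r$-analytic. Their continuous $R$-dual is $D_\kappa$, and $\Xi$ acts on it by \eqref{eq:action}. Taking moments identifies $D_\kappa$ with $D_\kappa^\circ[1/p]$, where $D^\circ_\kappa=\prod_{n\geq 0}R^\circ$. For a finite $R^\circ$-module $N$ we have $N\otimes_{R^\circ} D_\kappa^\circ=\prod_{n\ge0}N$. Hence, if $\frakm_k\subset R$ is the maximal ideal of an integer weight $k\in\calU$, there is an exact sequence of $\Xi$-modules
\begin{equation}\label{eq:ses}
0\to\frakm_k\otimes_RD_\kappa\to D_\kappa\to D_k\to0 .
\end{equation}
Restriction to polynomials gives a $\Xi$-equivariant map $D_k\to V_k^\vee$.

The superscript $\flat$ will have one of two meanings:
\begin{itemize}
\item for an affinoid weight with $(\calU,h)$ slope-adapted, the slope-$\le h$ part for $U_p$;
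\item for a small weight, the ordinary part, obtained by applying $\lim_n U_p^{n!}$ to the cohomology of $D_\kappa^\circ$ and inverting $p$.
\end{itemize}
We use only the basic properties of these constructions: $H^i_c(D_\kappa)^\flat$ is a $\bbT$-stable direct summand of $H^i_c(D_\kappa)$, it is finite over $R$, and taking $\flat$-parts preserves long exact cohomology sequences. See \cite[\S\S2.3, 3.1, 3.3]{Hansen} for the first case.\footnote{In the second case the reason is the usual one. At a neat level, cohomology is computed by a finite complex of finite sums of the profinite module $D_\kappa^\circ$. A lift of $U_p$ to this complex has finite image modulo each power of an ideal of definition. So the projector exists, and its image is finite over $R^\circ$ by the topological Nakayama lemma. One descends to level $\Gamma$ after inverting $p$.} The module $H^i_{\Par}(D_\kappa)^\flat$ is the image of $H^i_c(D_\kappa)^\flat$ in $H^i(D_\kappa)$.

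When $\calU$ is a curve, the image of $\bbT\otimes R$ in $\End_R(H^1_{\Par}(D_\kappa)^\flat)$ is a finite $R$-algebra. Its reduced quotient defines the \emph{cuspidal eigencurve} $\wt:\calE_{\calU}\to\calU$. For parallel affinoid weights, these are the local pieces of the cuspidal parallel eigenvariety of \cite{LW}.

\begin{Definition}[{\cite[Definition 2.8]{BW}}]\label{def:noncritical}
An eigenform $f$ of weight $k$ and slope at most $h$ is \textbf{non-critical} if $H^i_c(D_k)^{\le h}_f\to H^i_c(V_k^\vee)_f$ is bijective for all $i$.
\end{Definition}

This does not depend on $r$ or $h$. It holds when both $U_v$-eigenvalues have valuation less than $k+1$ (\cite[Theorem 2.10]{BW}), and in particular when $f$ is ordinary.

\subsection{The stalks at a non-critical point}\label{subsec:stalks}

Let $f$ be a non-critical regular $p$-stabilised newform of weight $k$, of slope at most $h$ or ordinary according to the meaning of $\flat$. Let $\calU$ be a curve that contains $k$ and is smooth there. Then $\frakm_k$ is an invertible $R$-module. The rigid analytic local ring $\Lambda=\calO_{\calU,k}$ is a henselian discrete valuation ring, flat over $R$; let $t$ be a uniformiser.

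Let $H$ be a $\bbT\otimes R$-module that is finite over $R$. Since $\Lambda$ is henselian, the localisation $H_f$ of $H\otimes_R\Lambda$ at the maximal ideal $(\frakm_f,t)$ is a direct summand of $H\otimes_R\Lambda$, and so is finite over $\Lambda$. We call it the \emph{stalk} of $H$ at $f$. The functor $H\mapsto H_f$ is exact, and it gives the generalised eigenspace when $\frakm_kH=0$. Put
\[
M^i=H^i_c(D_\kappa)^\flat_f,\qquad \overline M{}^i=H^i_c(D_k)^\flat_f=H^i_c(V_k^\vee)_f .
\]

\begin{Definition}\label{def:vary}
The form $f$ \textbf{varies over} $\calU$ if some $M^i$ is not a torsion $\Lambda$-module.
\end{Definition}

\begin{Proposition}\label{prop:dichotomy}
We always have $M^2/tM^2\simeq\overline M{}^2$. If $f$ varies over $\calU$, then $M^1$ and $M^2$ are free of rank one over $\Lambda$, and $M^1/tM^1\simeq\overline M{}^1$. Otherwise $M^1=0$.
\end{Proposition}

\begin{proof}
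The long exact sequence of \eqref{eq:ses} embeds $M^i/tM^i$ in $\overline M{}^i$. By Theorem \ref{thm:classical} and Nakayama's lemma, $M^i=0$ for $i\neq1,2$. What remains of the sequence is
\[
0\to M^1\xrightarrow{\ t\ }M^1\to\overline M{}^1\xrightarrow{\ \partial\ }M^2\xrightarrow{\ t\ }M^2\to\overline M{}^2\to0,
\]
where $\overline M{}^1$ and $\overline M{}^2$ are lines. Thus $M^1$ is free, and $M^2$ is cyclic and nonzero.

If $M^2$ is torsion, then $t$ is not injective on it, so $\partial$ is nonzero and hence injective. Then $M^1=0$, and $f$ does not vary over $\calU$. Otherwise $M^2\simeq\Lambda$, so $\partial=0$ and $M^1/tM^1\simeq\overline M{}^1$.
\end{proof}

\begin{Remark}\label{rem:vary}
Definition \ref{def:vary} follows from each form of the hypothesis that appears in \cite{LW}, and it cannot be dropped.
\begin{enumerate}
\item[(i)] If $f$ defines a point of $\calE_{\calU}$, then $M^1\neq0$, so $f$ varies over $\calU$.
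\item[(ii)] It suffices that $f$ varies over an affinoid neighbourhood $\calU'\subset\calU$ of $k$. Indeed, the natural map from $M^2$ to its analogue for $\calU'$ is bijective modulo $t$, hence surjective.
\item[(iii)] In \cite[Assumption 1]{LW}, the eigenvariety over a two-dimensional affinoid $\calV$ has a branch through $x_f$ lying over $\calU$. Then the stalk $N$ at $f$ of some $H^i_c(D_{\kappa_{\calV}})^{\le h}$ has support containing the germ of $\calU$. If $s$ is a local equation of $\calU$, then $N/sN$ is not $\Lambda$-torsion. It embeds in $M^i$ by the long exact sequence for multiplication by $s$.
\item[(iv)] If $f$ does not vary over $\calU$, then $H^1_{\Par}(D_\kappa)^\flat_f=0$, whereas $H^2_{\Par}(D_\kappa)^\flat_f$ surjects onto the line $H^2(V_k^\vee)_f$. No pairing between the two is then non-degenerate.
\end{enumerate}
\end{Remark}

\section{The adjoint pairing}\label{sec:pairing}

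In \S\ref{subsec:construction} we construct the pairing; a single identity shows both that it is well defined and that it is Hecke-equivariant. In \S\ref{subsec:Lfunction} we combine it with Proposition \ref{prop:dichotomy}.

\subsection{The pairing on cohomology}\label{subsec:construction}

Let $\omega\in G_{\fin}$ be $\sm0{-p}10$ at both primes above $p$ and $1$ elsewhere. For $\delta,g\in G_{\fin}$, put
\[
\delta'=\det(\delta)\delta^{-1},\qquad \delta^\dagger=\omega^{-1}\delta'\omega,\qquad \iota(g)=\det(g)^{-1}g\,\omega,
\]
so that $\iota(g\delta)\delta^\dagger=\iota(g)$. The anti-involution $\dagger$ sends $\sm abcd$ to $\sm a{pc}{b/p}d$ at $p$, and to $\sm d{-b}{-c}a$ away from $p$. It therefore preserves $\Xi$ and $\Gamma$. Since scalars act trivially on $\frakh$, the map $\iota$ induces an automorphism of $Y_{\Gamma'}$ whenever $\Gamma'$ is $\dagger$-stable. Neat $\dagger$-stable levels are cofinal.

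Following \cite[\S4.1]{LW}, define a pairing $D_\kappa\times D_\kappa\to R$ by
\[
[\mu,\nu]_\kappa=\iint\kappa\big(\det(x,\omega y)\big)\,d\mu(x)\,d\nu(y),\qquad \det(x,\omega y)=x_1y_1+px_2y_2 .
\]
This makes sense because $\kappa(1+pXX')$ is $r$-analytic in $(X,X')$. From $\det(\delta x,y)=\det(x,\delta'y)$ we get $[\delta\mu,\nu]_\kappa=[\mu,\delta^\dagger\nu]_\kappa$ for $\delta\in\Xi$. The pairing commutes with specialisation of the weight. In weight $k$ it factors through $V_k^\vee\times V_k^\vee$, where the binomial theorem shows that it is diagonal with nonzero entries, hence perfect.

For local sections $\phi,\psi$ of $D_\kappa$, put $\{\phi,\psi\}(g)=[\phi(g),\psi(\iota g)]_\kappa$. Then
\begin{equation}\label{eq:key}
\{\delta\phi,\psi\}(g)=\big[\phi(g\delta),\,\delta_p^\dagger\,\psi(\iota(g\delta)\delta^\dagger)\big]_\kappa=\{\phi,\delta^\dagger\psi\}(g\delta).
\end{equation}
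Taking $\delta$ in a $\dagger$-stable level $\Gamma'$ shows that $\{\cdot,\cdot\}$ is a pairing of sheaves $D_\kappa\otimes\iota^*D_\kappa\to R$ on $Y_{\Gamma'}$.

Let $\int:\bfH^3_c(R)\to R$ be integration over $Y_{\Gamma'}$, divided by the degree of $Y_{\Gamma'}\to Y_{\Iw}$. This degree is a ratio of volumes, and right translations are orientation-preserving isometries, so $\int$ is $G_{\fin}$-invariant. For classes $\xi,\eta$ of degrees $1$ and $2$, at least one of them compactly supported, define
\[
[\xi,\eta]_\kappa=\int\xi\smile\iota^*\eta .
\]
If both are compactly supported, the value depends only on their images in ordinary cohomology. So we obtain a pairing $H^1_{\Par}(D_\kappa)\times H^2_{\Par}(D_\kappa)\to R$.\footnote{The Atkin--Lehner twist $\iota$ is needed because the pairing on $D_\kappa$ is not $\Iw$-invariant. It is implicit in \cite[\S4.1]{LW}, and \eqref{eq:twist} below shows that we obtain the pairing computed in \cite[\S5.1]{LW}. Compare the twisted Poincar\'e pairing of \cite{BBL}.} The same construction applies to $V_k^\vee$, compatibly with the map $D_\kappa\to V_k^\vee$.

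\begin{Lemma}\label{lem:adjoint}
\begin{enumerate}
\item[(i)] We have $[\delta\xi,\eta]_\kappa=[\xi,\delta^\dagger\eta]_\kappa$ whenever $\delta_p\in\Xi$. With coefficients in $V_k^\vee$, this holds for all $\delta\in G_{\fin}$.
\item[(ii)] At level $\Gamma$, every element of $\bbT$ is self-adjoint.
\item[(iii)] For a regular $p$-stabilised newform $f$ of weight $k$, the pairing between the lines $H^1_c(V_k^\vee)_f$ and $H^2_c(V_k^\vee)_f$ is nonzero.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) follows from \eqref{eq:key} and the invariance of $\int$.

If $\xi$ and $\eta$ are $\Gamma$-invariant, (i) shows that $[\delta\xi,\eta]_\kappa$ and $[\xi,\delta\eta]_\kappa$ depend only on $\Gamma\delta\Gamma$. Each $\delta$ defining a generator of $\bbT$ satisfies $\delta^\dagger\in\Gamma\delta\Gamma$. With $n=\#(\Gamma\delta\Gamma/\Gamma)$, we get
\[
[T_\delta\xi,\eta]_\kappa=n[\delta\xi,\eta]_\kappa=n[\xi,\delta^\dagger\eta]_\kappa=[\xi,T_\delta\eta]_\kappa ,
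\]
which proves (ii).

By Poincar\'e duality, $H^1_c(V_k^\vee)\times H^2(V_k^\vee)\to F$ is perfect. By (ii), it remains perfect on the generalised eigenspaces of $f$. Now Theorem \ref{thm:classical} gives (iii).
\end{proof}

\subsection{\texorpdfstring{$p$}{p}-adic adjoint \texorpdfstring{$L$}{L}-functions in finite-slope and ordinary families}\label{subsec:Lfunction}

We return to the setting of \S\ref{subsec:stalks} and assume that $f$ varies over $\calU$. Let $e_1$ and $e_2$ be bases of $M^1$ and $M^2$.

\begin{Proposition}\label{prop:perfect}
The element $[e_1,e_2]_\kappa$ is a unit of $\Lambda$, and $M^i\to H^i_{\Par}(D_\kappa)^\flat_f$ is an isomorphism for $i=1,2$.
\end{Proposition}

\begin{proof}
By Proposition \ref{prop:dichotomy}, $e_i$ specialises to a basis of $\overline M{}^i$. So $[e_1,e_2]_\kappa$ is nonzero modulo $t$, by Lemma \ref{lem:adjoint}(iii). The maps to parabolic cohomology are surjective by definition, and the pairing factors through them. If $ae_i$ lies in the kernel, then $a[e_1,e_2]_\kappa=0$, so $a=0$.
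\end{proof}

We recall how a pairing defines a function (\cite[\S9.1]{Eigen}). Let $T$ be a finite flat algebra over a ring $A$, and let $I$ be the kernel of $T\otimes_AT\to T$. Let $P,Q$ be $T$-modules with an $A$-bilinear pairing for which $T$ is self-adjoint. After extension of scalars to $T$, the values of the pairing on $(P\otimes_AT)[I]\times(Q\otimes_AT)[I]$ generate an ideal of $T$, the \emph{$L$-ideal}. When $T=A$, we have $I=0$, and this is just the ideal generated by the values of the pairing. A \emph{$p$-adic adjoint $L$-function} on a piece $\calX$ of the eigencurve is a generator of the $L$-ideal of $[\cdot,\cdot]_\kappa$, for $T=\calO(\calX)$.

\begin{Corollary}\label{cor:main}
The weight map is an isomorphism from a neighbourhood $\calX$ of $x_f$ onto a neighbourhood of $k$, and
\[
L^{\adj}:=[e_1,e_2]_\kappa
\]
is a nowhere vanishing $p$-adic adjoint $L$-function on $\calX$. Moreover, Theorem \ref{thm:A} holds.
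\end{Corollary}

\begin{proof}
The ring $\Lambda$ is the direct limit of the rings $A=\calO(\calU')$ of affinoid neighbourhoods $\calU'$ of $k$. For small $\calU'$, the Hecke idempotent that cuts out the stalks at $f$ is therefore defined over $A$, and so are the $e_i$. By Proposition \ref{prop:perfect}, we may also assume that the corresponding summand of $H^i_{\Par}(D_\kappa)^\flat\otimes_RA$ is free with basis $e_i$, and that $[e_1,e_2]_\kappa\in A^\times$.

The idempotent defines an open and closed subspace $\calX\subset\wt^{-1}(\calU')$. The image of $\bbT\otimes A$ in $\End_A(Ae_1)=A$ is $A$, so $\wt:\calX\to\calU'$ is an isomorphism. Hence the $L$-ideal is generated by the unit $[e_1,e_2]_\kappa$. This proves parts (ii) and (iv) of Theorem \ref{thm:A}. It also proves (iii), both conditions there being true at every point of $\calX$.

Part (i) is phrased with algebraic localisations. Replace $\calU$ by any weight of the same type that is a neighbourhood of $k$ inside $\calU'$. Then $e_i$ is an eigenclass defined over $R$. The Hecke-equivariant map $R\to H^i_{\Par}(D_\kappa)^\flat$, $a\mapsto ae_i$, is bijective on stalks at $f$. By faithful flatness it is bijective after localising at $\frakm_f$, and $[e_1,e_2]_\kappa$ is a unit. This proves (i).

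Both meanings of $\flat$ were allowed throughout, so (v) is proved as well.
\end{proof}

\begin{Remark}
This neighbourhood and this normalisation of $L^{\adj}$ are the ones chosen at the end of \cite[\S4.3]{LW}. Ramified points lie outside $\calX$ and are not the subject of Theorem \ref{thm:A}. For them, \cite[Theorem 4.2.1]{LW} quotes Bella\"iche's criterion under additional hypotheses.
\end{Remark}

\section{Adjoint \texorpdfstring{$L$}{L}-values}\label{sec:Lvalues}

We now prove Theorem \ref{thm:B}. In \S\ref{subsec:stab} we compute the effect of $p$-stabilisation on the pairing, and in \S\ref{subsec:formula} we insert Urban's formula. Coefficients are $V_k^\vee$, with scalars extended to $\CC_p\simeq\CC$.

\subsection{The pairing of \texorpdfstring{$p$}{p}-stabilised classes}\label{subsec:stab}

Define the untwisted pairing $\langle\cdot,\cdot\rangle_k$ by
\begin{equation}\label{eq:twist}
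[\xi,\eta]_k=\langle\xi,\omega\eta\rangle_k .
\end{equation}
Lemma \ref{lem:adjoint}(i) becomes $\langle\delta\xi,\eta\rangle_k=\langle\xi,\delta'\eta\rangle_k$. In particular, if $\xi$ is fixed by $\GL_2(\calO_p)$, then the linear form $\langle\xi,\cdot\rangle_k$ is $\GL_2(\calO_p)$-invariant.

We recall the usual formulae for $p$-stabilisation. Let $\upsilon_v^*$ be the matrix $\sm p001$ at $v$. On classes pulled back from $Y$,
\[
U_v=\sum_{c=0}^{p-1}\sm10cp_v,\qquad T_v=U_v+\upsilon_v^* ,
\]
where $T_v$ is the spherical Hecke operator. Let $\eta$ be such a class. Suppose that, for both $v$, we have $T_v\eta=(\alpha_v+\beta_v)\eta$ and the scalar $p$ at $v$ acts on $\eta$ by $p^k=\alpha_v\beta_v/p$. Since $\sm10cp\sm p001=p\sm10c1$, we have $U_v\upsilon_v^*\eta=\alpha_v\beta_v\eta$, and hence $(U_v-\alpha_v)(U_v-\beta_v)\eta=0$. So the $p$-stabilisation
\begin{equation}\label{eq:stab}
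\eta^\alpha:=\prod_{v}\big(1-\alpha_v^{-1}\upsilon_v^*\big)\eta=\prod_{v}\alpha_v^{-1}(U_v-\beta_v)\,\eta
\end{equation}
satisfies $U_v\eta^\alpha=\alpha_v\eta^\alpha$. With $w=\sm0{-1}10\in\GL_2(\Z_p)$, we have $\omega_v=\upsilon_v^*w$ and $\omega_v\upsilon_v^*=pw$. Therefore
\begin{equation}\label{eq:AL}
\omega\eta^\alpha=\prod_v\big(\upsilon_v^*-\beta_v/p\big)\eta .
\end{equation}

\begin{Proposition}\label{prop:euler}
Let $\xi$ and $\eta$ be parabolic classes on $Y$ of degrees $1$ and $2$, both with the above eigenvalues at $p$. Then
\[
[\xi^\alpha,\eta^\alpha]_k=\prod_{v}\left(1-\frac{\beta_v}{\alpha_v}\right)\frac{\alpha_v-\beta_v/p}{p+1}\cdot\langle\xi,\eta\rangle_k .
\]
\end{Proposition}

\begin{proof}
By \eqref{eq:stab} and the self-adjointness of the $U_v$,
\[
[\xi^\alpha,\eta^\alpha]_k=\Big[\xi,\prod_v\alpha_v^{-1}(U_v-\beta_v)\,\eta^\alpha\Big]_k=\prod_v\left(1-\frac{\beta_v}{\alpha_v}\right)\cdot\langle\xi,\omega\eta^\alpha\rangle_k .
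\]
As $\langle\xi,\cdot\rangle_k$ is invariant, we may replace $\omega\eta^\alpha$ by its average over $\GL_2(\calO_p)=\prod_v\GL_2(\Z_p)$. In \eqref{eq:AL}, this replaces each $\upsilon_v^*$ by $T_v/(p+1)$. Finally,
\[
\frac{\alpha_v+\beta_v}{p+1}-\frac{\beta_v}{p}=\frac{\alpha_v-\beta_v/p}{p+1}.\qedhere
\]
\end{proof}

\begin{Remark}\label{rem:slips}
The factor just found is \eqref{eq:theta}. The computation in \cite[\S5.1]{LW} ends with a different expression because of the following slips.
\begin{enumerate}
\item[(i)] In the expansion of $\omega\eta^\alpha$, the term $p^{2k}\eta$ lacks its coefficient $\alpha_{\frakp}^{-1}\alpha_{\overline{\frakp}}^{-1}$.
\item[(ii)] Scalars in the second variable are complex conjugated, although the pairing is bilinear.
\item[(iii)] The two mixed terms, such as $\langle\upsilon_{\frakp}^*\xi,\upsilon_{\overline{\frakp}}^*\eta\rangle_k$, acquire a wrong sign in the last step of their evaluation.
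\item[(iv)] The element $-1\in\GL_2(\Z_p)$ is made to act on cohomology by $(-1)^k$, although it lies in the level subgroup.
\end{enumerate}
After these are repaired, their expansion becomes
\[
\prod_v\left(\frac{\lambda_v(1+p^k\alpha_v^{-2})}{p+1}-\frac{2p^k}{\alpha_v}\right).
\]
This equals \eqref{eq:theta}, since $\lambda_v=\alpha_v+\beta_v$ and $p^{k+1}=\alpha_v\beta_v$.
\end{Remark}

\subsection{The interpolation formula}\label{subsec:formula}

Let $\frakn=\calO_K$, and let $f$ be a cuspidal eigenform of level $1$, weight $k$ and trivial central character. By \eqref{eq:twist}, $\langle\xi,\eta\rangle_k$ is obtained by pairing $\xi(g)$ with $\eta(\det(g)^{-1}g)$ through the standard form $\iint\Nm(\det(x,y))^k$ on $V_k^\vee$. A finite id\`ele $z$ acts on $\eta=\mu_{f,2}$ by $|z|^{-k}$, so
\[
\eta(\det(g)^{-1}g)=\big(\Nm(\det g_p)\,|\det g|\big)^k\,\eta(g).
\]
The scalar on the right is the usual trivialisation of the local system $\Nm(\det)^k$. Hence $\langle\mu_{f,1},\mu_{f,2}\rangle_k$ is the usual Poincar\'e pairing on $Y_{\Iw}$, which is $(p+1)^2$ times the Poincar\'e pairing $\langle\mu_{f,1},\mu_{f,2}\rangle_{Y,k}$ on $Y$.

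The latter was computed by Urban (\cite[Proposition 7.1]{Urban}). We take his formula in the normalisation used in \cite[\S5.2]{LW}:
\begin{equation}\label{eq:urban}
\langle\mu_{f,1},\mu_{f,2}\rangle_{Y,k}=\frac{D_\infty(k+1,\Phi_\infty)\disc(K)}{16\pi}\,L(\ad^0f,1),
\end{equation}
where $D_\infty(k+1,\Phi_\infty)$ is an explicit nonzero constant depending only on $k$.

\begin{Corollary}\label{cor:formula}
Parts (i) and (ii) of Theorem \ref{thm:B} hold.
\end{Corollary}

\begin{proof}
Part (i) is Proposition \ref{prop:euler} combined with \eqref{eq:urban}. If $f^\alpha$ is regular, its classes $\mu_{f,i}^\alpha$ span the two lines of Theorem \ref{thm:classical}. They pair non-trivially by Lemma \ref{lem:adjoint}(iii), so $\Theta(f,\alpha)\neq0$.
\end{proof}

\begin{Corollary}\label{cor:interpolation}
Suppose that $f^\alpha$ satisfies the hypotheses of Theorem \ref{thm:A}, and let $\calX$ and $L^{\adj}$ be as in Corollary \ref{cor:main}. Let $y\in\calX$ be attached to a regular $p$-stabilisation $g^{\alpha'}$ of a cuspidal eigenform $g$ of level $1$, weight $k'$ and trivial central character. Then there are periods $\Omega_{y,1},\Omega_{y,2}\in\CC^\times$ such that $\Omega_{y,i}e_i$ specialises at $y$ to $\mu_{g,i}^{\alpha'}$, and
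\[
L^{\adj}(y)=\frac{(p+1)^2\,\Theta(g,\alpha')\,D_\infty(k'+1,\Phi_\infty)\disc(K)}{16\pi\,\Omega_{y,1}\Omega_{y,2}}\,L(\ad^0g,1)\neq0 .
\]
In particular, parts (iii) and (iv) of Theorem \ref{thm:B} hold.
\end{Corollary}

\begin{proof}
Let $e_i(y)\in H^i_{\Par}(V_{k'}^\vee)$ be the specialisation of $e_i$. The algebra $\bbT$ acts on it through the eigenvalues of $g^{\alpha'}$. Since $[e_1(y),e_2(y)]_{k'}=L^{\adj}(y)\neq0$, neither class is zero. By Theorem \ref{thm:classical}, $\mu_{g,i}^{\alpha'}=\Omega_{y,i}e_i(y)$ with $\Omega_{y,i}\neq0$. Now apply Theorem \ref{thm:B}(i) to $g$.
\end{proof}

\appendix

\section{The two definitions of non-criticality}\label{app}

In \cite[Definition 3.6.5]{LW}, non-criticality is defined with $H^i_{\Par}$ in place of $H^i_c$. The proofs there pass through \cite[Theorem 4.5]{BW}, and so use Definition \ref{def:noncritical}. We check that the two definitions agree, so that our theorems hold under either reading. The argument is Harder's description of boundary cohomology (\cite{Harder}), with the Casimir argument of Casselman--Osborne (\cite{CO}) in place of Kostant's theorem.

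\subsection{The boundary in weight \texorpdfstring{$k$}{k}}

\begin{Proposition}
Let $f$ be a regular $p$-stabilised newform of weight $k$. Some element of $\bbT\smallsetminus\frakm_f$ annihilates the cohomology of the Borel--Serre boundary of $Y_{\Iw}$ with coefficients in $D_k$. Consequently $H^i_c(D_k)^{\le h}_f=H^i_{\Par}(D_k)^{\le h}_f$ and, by Theorem \ref{thm:classical}, the two definitions are equivalent.
\end{Proposition}

\begin{proof}
Let $B=TN$ be the upper triangular Borel subgroup. The boundary has the cohomology of $B(K)\backslash(\frakh\times G_{\fin}/\Gamma)$. The component through $g\in G_{\fin}$ contributes the cohomology of $B(K)\cap g\Gamma g^{-1}$. This group contains the lattice $N_g=N(K)\cap g\Gamma g^{-1}$ with finite index.

Fix the part $g_\Sigma$ of $g$ at $\Sigma$; finitely many choices reach all components. The group $J=g_p\Iw g_p^{-1}$ acts on the Banach space $D_k$ through conjugation by $g_p$. Its Lie algebra acts by bounded operators, and elements near $1$ act by exponentials. Let $\fraku$ be the Lie algebra of $N(K_p)$, and put $W=H^i(\fraku,D_k)$.

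If $\gamma_1,\gamma_2$ is a basis of a sufficiently deep sublattice of $N_g$, then $\gamma_j-1$ and $\log\gamma_j$ differ by commuting invertible factors. Comparing Koszul complexes identifies the cohomology of this sublattice canonically with $W$; this is Lazard's comparison (\cite{Lazard}) for $\Z_p^2$. Restriction to a subgroup of finite index is injective. So a boundary class is determined by functions
\[
\phi:\GL_2(\A_{K,\fin}^\Sigma)/\GL_2(\widehat{\calO}_K^\Sigma)\to W,\qquad \phi(bg)=b\,\phi(g)\quad\text{for }b\in B_0:=B(K)\cap g_\Sigma\Gamma_\Sigma g_\Sigma^{-1},
\]
one for each choice of $g_\Sigma$. The operators $T_{\frakq}$ and $S_{\frakq}$ act on $\phi$ by right convolution.

We next describe the action on $W$. If $Z\in\operatorname{Lie}B(K_p)$ is small and acts on a class by a small scalar $c$, then $\exp Z$ acts on it by $\exp c$, because $Z-c$ divides $\exp Z-\exp c$ on the Koszul complex. As $\fraku$ acts trivially on $W$, so does an open subgroup of $N(K_p)$. Let $E^+,H,E^-$ be the standard basis of $\mathfrak{sl}_2$ at $v$. The Casimir element
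\[
H^2+2H+4E^-E^+=H^2-2H+4E^+E^-
\]
acts by $k(k+2)$ on homogeneous functions of degree $k$, hence on $D_k$. Thus $-4E^-$ gives a null-homotopy of $(H-k)(H+k+2)$ on the Koszul complex. Scalars $z\in\calO_p^\times$ act by $\Nm(z)^k$. So $W$ is a direct sum of at most four subspaces, on each of which $\sm x00y\in T(K_p)$ acts near $1$ by an algebraic character, with $v$-component $x_v^k$ or $x_v^{-1}y_v^{k+1}$.

The vector $\phi(g)$ is fixed by the corresponding lattice, which is dense in $N(K_p)\cap J$. It is therefore fixed by all of $N(K_p)\cap J$. Hence $\phi$ is left invariant under $N(K)\cap B_0$ and, by strong approximation, under $N(\A_{K,\fin}^\Sigma)$. By the Iwasawa decomposition, $\phi$ is determined by its restriction to the torus, which is a function on pairs of fractional ideals prime to $\Sigma$.

Each of the four components of this function transforms by an algebraic character under pairs of principal ideals with generators congruent to $1$ modulo a suitable fixed ideal $\mathfrak f$. The ray class group modulo $\mathfrak f$ is finite. So, after extending scalars, the function is a $W$-linear combination of pairs $(\chi_1,\chi_2)$ of algebraic Hecke characters, taken from a fixed finite set. On such a pair, $T_{\frakq}$ acts by $\Nm(\frakq)\chi_1(\frakq)+\chi_2(\frakq)$ and $S_{\frakq}$ acts by $\chi_1\chi_2(\frakq)$.

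By Jacquet--Shalika (\cite[Theorem 4.4]{JS}), the Satake parameters of a cuspidal representation of $\GL_2$ are not given at almost all primes by a pair of Hecke characters. Hence some polynomial in the $T_{\frakq}$ and $S_{\frakq}$ vanishes on these finitely many eigensystems but not on that of $f$.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{BW21b}

\bibitem[BBL20]{BBL} B. Balasubramanyam, J. Bergdall and M. Longo, \emph{A $p$-adic adjoint $L$-function and the ramification locus of the Hilbert modular eigenvariety}, arXiv:2011.05237.

\bibitem[BW21a]{BW} D. Barrera Salazar and C. Williams, \emph{Families of Bianchi modular symbols: critical base-change $p$-adic $L$-functions and $p$-adic Artin formalism}, with an appendix by C. Wang-Erickson, Selecta Math. 27 (2021); arXiv:1808.09750.

\bibitem[BW21b]{BW2} D. Barrera Salazar and C. Williams, \emph{Overconvergent cohomology, $p$-adic $L$-functions and families for $\GL(2)$ over CM fields}, J. Th\'eor. Nombres Bordeaux 33 (2021); arXiv:2108.09191.

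\bibitem[Bel12]{Bel12} J. Bella\"iche, \emph{Critical $p$-adic $L$-functions}, Invent. Math. 189 (2012).

\bibitem[Bel21]{Eigen} J. Bella\"iche, \emph{The Eigenbook}, Pathways in Mathematics, Birkh\"auser, 2021.

\bibitem[CO75]{CO} W. Casselman and M. S. Osborne, \emph{The $\mathfrak n$-cohomology of representations with an infinitesimal character}, Compositio Math. 31 (1975).

\bibitem[CM98]{CM} R. Coleman and B. Mazur, \emph{The eigencurve}, in Galois representations in arithmetic algebraic geometry, London Math. Soc. Lecture Note Ser. 254, 1998.

\bibitem[Han17]{Hansen} D. Hansen, \emph{Universal eigenvarieties, trianguline Galois representations, and $p$-adic Langlands functoriality}, J. Reine Angew. Math. 730 (2017).

\bibitem[HT17]{HansenThorne} D. Hansen and J. Thorne, \emph{On the $\GL_n$-eigenvariety and a conjecture of Venkatesh}, Selecta Math. 23 (2017).

\bibitem[Har87]{Harder} G. Harder, \emph{Eisenstein cohomology of arithmetic groups. The case $\GL_2$}, Invent. Math. 89 (1987).

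\bibitem[HT96]{HarrisTilouine} M. Harris and J. Tilouine, \emph{$p$-adic measures and square roots of triple product $L$-functions}, arXiv:math/9610228.

\bibitem[Hid81]{Hida81} H. Hida, \emph{Congruences of cusp forms and special values of their zeta functions}, Invent. Math. 63 (1981).

\bibitem[Hid94a]{Hida94a} H. Hida, \emph{On the critical values of $L$-functions of $\GL(2)$ and $\GL(2)\times\GL(2)$}, Duke Math. J. 74 (1994).

\bibitem[Hid94b]{Hida94b} H. Hida, \emph{$p$-adic ordinary Hecke algebras for $\GL(2)$}, Ann. Inst. Fourier 44 (1994).

\bibitem[JS81]{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic forms II}, Amer. J. Math. 103 (1981).

\bibitem[Kim06]{Kim} W. Kim, \emph{Ramification points on the eigencurve and the two variable symmetric square $p$-adic $L$-function}, Ph.D. thesis, University of California, Berkeley, 2006.

\bibitem[Laz65]{Lazard} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES 26 (1965).

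\bibitem[LW23]{LW} P.-H. Lee and J.-F. Wu, \emph{On $p$-adic adjoint $L$-functions for Bianchi cuspforms: the $p$-split case}, arXiv:2306.15441.

\bibitem[Urb95]{Urban} E. Urban, \emph{Formes automorphes cuspidales pour $\GL_2$ sur un corps quadratique imaginaire. Valeurs sp\'eciales de fonctions $L$ et congruences}, Compositio Math. 99 (1995), 283--324.

\bibitem[Wu21]{Wu} J.-F. Wu, \emph{A pairing on the cuspidal eigenvariety for $\mathrm{GSp}_{2g}$ and the ramification locus}, Doc. Math. 26 (2021).

\end{thebibliography}

\end{document}
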